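\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}

\begin{document}
\title[The Multi-Bubble Problem on Product Manifolds]{Sharp Asymptotics for the Multi-Bubble Problem on Product Manifolds and Log-Sobolev Inequalities for Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
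The multi-bubble problem asks for the least interface area needed to divide a space into cells of prescribed volumes. We solve it to leading order on the powers $(\M^n,\nu^{\otimes n})$ of an arbitrary closed weighted Riemannian manifold, and on the cube, when all cells are small but none is superexponentially small. No curvature condition is imposed, and the volumes need not be equal. The least area for volumes $v_1,\dots,v_k$ is asymptotic to $\sum_i v_i\sqrt{\frac n2\Xi(\frac1n\ln\frac1{v_i})}$. Here $\Xi$ is defined on a single factor, as the best tradeoff between Fisher information and mutual information among smooth partitions of unity. In particular, the dimension-free least area for $k$ equal cells is asymptotic to $\sqrt{K_{LS}\ln k}$, where $K_{LS}$ is the log-Sobolev constant of $\nu$. The lower bound carries the Gaussian multi-bubble theorem to $\M^n$ along random diffeomorphisms. The upper bound rounds a product partition of unity with exponential clocks.
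\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The multi-bubble problem is the isoperimetric problem for several regions at once: a space is to be divided into cells of given measures, with interfaces of least total area. It is not enough to know the best shape of one cell, because such shapes usually do not fit together. Milman and Neeman \cite{MN} solved the problem for the Gaussian measure when the dimension is at least the number of cells minus one. For other product measures, such as the uniform measure on the cube, an exact solution is out of reach even for two cells \cite{Glaudo,YuContact}. To our knowledge, the leading asymptotics for many cells have also remained undetermined. We determine them in this paper.

Throughout, $(\M,\nu)$ is one of the following:
\begin{itemize}
\item a closed connected smooth Riemannian manifold of positive dimension, with a probability measure $\nu=e^{-V}\mathrm{vol}$, $V\in C^\infty(\M)$;
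\item the interval $[0,1]$ with Lebesgue measure.
\end{itemize}
The product $\M^n$ carries the Riemannian product metric and the measure $\nu_n=\nu^{\otimes n}$. We write $\Per(A)$ for the weighted De Giorgi perimeter of a Borel set $A$. In the cube it is the perimeter relative to $(0,1)^n$. A \emph{partition} $\mathcal A=(A_1,\dots,A_k)$ consists of sets of finite perimeter which, up to null sets, are disjoint and cover the space. Its interface area is
\[
\PP(\mathcal A):=\frac12\sum_{i=1}^k\Per(A_i).
\]
For a probability vector $\bv=(v_1,\dots,v_k)$ with positive entries, the \emph{multi-bubble profile} is
\[
I_n(\bv):=\inf\{\PP(\mathcal A):\nu_n(A_i)=v_i\text{ for all }i\}.
\]
It is non-increasing in $n$, and we put $I_\infty(\bv):=\lim_{n\to\infty}I_n(\bv)$.

\subsection{Main Results}

\subsubsection{Asymptotics of the Multi-Bubble Profile}

For a smooth positive probability density $\rho$ with respect to $\nu$, the entropy and the Fisher information are
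\[
D(\rho):=\int\rho\ln\rho\dd\nu,\qquad J(\rho):=\int\frac{|\nabla\rho|^2}{\rho}\dd\nu .
\]
The same symbols are used on $(\M^n,\nu_n)$. The log-Sobolev constant $K_{LS}$ is the largest $K$ such that $J\ge2KD$ on $\M$. It is positive in our setting; see \cite{BGL}.

\begin{defn}
A \emph{soft partition} is a finite family $u=(u_w)$ of smooth positive functions with $\sum_wu_w=1$. With $p_w:=\int u_w\dd\nu$, let
\[
\bar D(u):=\sum_wp_wD(u_w/p_w),\qquad\bar J(u):=\sum_wp_wJ(u_w/p_w)=\sum_w\int\frac{|\nabla u_w|^2}{u_w}\dd\nu .
\]
For $\alpha\ge0$ define
\begin{equation}
\Xi(\alpha):=\inf\{\bar J(u):u\text{ is a soft partition of }\M,\ \bar D(u)\ge\alpha\}.
\end{equation}
\end{defn}

If $X\sim\nu$ and $\mathbb P(W=w\mid X)=u_w(X)$, then $\bar D(u)$ is the mutual information of $X$ and $W$. Thus $\bar J\ge\Xi(\bar D)$ is a nonlinear log-Sobolev inequality for families of densities that are required to average to $1$. For comparison, let $\breve\Theta$ be the lower convex envelope of $\Theta(\alpha):=\inf\{J(\rho):D(\rho)\ge\alpha\}$, in which there is no such requirement.

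\begin{prop}\label{prop:Xi}
The function $\Xi$ is finite, convex and non-decreasing, and $\Xi(0)=0$. The function
\[
\kappa(\alpha):=\frac{\Xi(\alpha)}{2\alpha}\quad(\alpha>0),\qquad\kappa(0):=K_{LS},
\]
is positive, continuous and non-decreasing on $[0,\infty)$. Moreover $\Xi\ge\breve\Theta$, with equality if the $\nu$-preserving isometries act transitively on $\M$.
\end{prop}

Our main result expresses the multi-bubble profile through $\Xi$.

\begin{thm}[Multi-Bubble Asymptotics]\label{thm:main}
For every $A>0$ and $\epsilon>0$ there is $\eta=\eta(\M,\nu,A,\epsilon)>0$ with the following property. For all $n$ and $k$, and every probability vector $\bv=(v_1,\dots,v_k)$ with $e^{-An}\le v_i\le\eta$ for all $i$,
\[
(1-\epsilon)S_n(\bv)\le I_n(\bv)\le(1+\epsilon)S_n(\bv),
\]
where
\[
S_n(\bv):=\sum_{i=1}^kv_i\sqrt{\frac n2\,\Xi\Big(\frac1n\ln\frac1{v_i}\Big)} .
\]
\end{thm}

The theorem concerns the leading term. It does not identify exact minimizers, and it says nothing about a bounded number of cells. For equal cells in the large deviations regime it takes the following form.

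\begin{cor}\label{cor:LD}
If $\frac1n\ln k_n\to\alpha\in(0,\infty)$, then
\[
\lim_{n\to\infty}\frac1{\sqrt n}\,I_n\Big(\frac1{k_n},\dots,\frac1{k_n}\Big)=\sqrt{\frac{\Xi(\alpha)}2}.
\]
\end{cor}

Under nonnegative Bakry--\'Emery curvature, Yu \cite{YuLDP} proved that the least perimeter of one set of measure $e^{-n\alpha}$ is $(1+o(1))e^{-n\alpha}(n\breve\Theta(\alpha))^{1/2}$. Applying this to each cell gives the lower bound $\frac12\breve\Theta(\alpha)^{1/2}$ in Corollary \ref{cor:LD}. Hence the cost of making the cells fit together is exactly the factor
\begin{equation}\label{eq:factor}
\sqrt{2\,\Xi(\alpha)/\breve\Theta(\alpha)} .
\end{equation}
By Proposition \ref{prop:Xi}, this factor equals $\sqrt2$ at every rate $\alpha$ for powers of circles, round spheres and projective spaces. In general it can be larger.

\begin{example}[Cube]\label{exa:cube}
For $\M=[0,1]$ the factor \eqref{eq:factor} tends to $\sqrt2$ as $\alpha\to0$, while its lower limit as $\alpha\to\infty$ is at least $2\sqrt2$; see Appendix A. A single small cell can save area by sitting at a vertex, whereas most cells of a fine partition cannot.
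\end{example}

\subsubsection{The Dimension-Free Profile}

Since $\eta$ does not depend on $n$, we may let $n\to\infty$ in Theorem \ref{thm:main}. This characterizes the log-Sobolev constant in terms of area.

\begin{cor}\label{cor:free}
As $\max_iv_i\to0$,
\[
I_\infty(\bv)=(1+o(1))\sqrt{K_{LS}}\,\sum_iv_i\sqrt{\ln\frac1{v_i}} .
\]
In particular, $K_{LS}=\lim_{k\to\infty}I_\infty(\frac1k,\dots,\frac1k)^2/\ln k$.
\end{cor}

\begin{example}[Cube and Spheres]
For $[0,1]$ one has $K_{LS}=\pi^2$, and for the unit sphere $S^d$ one has $K_{LS}=d$ \cite{BGL}. Let $k\to\infty$ with $\ln k=o(n)$. By Theorem \ref{thm:main}, the least area dividing $[0,1]^n$ into $k$ equal parts is $(\pi+o(1))\sqrt{\ln k}$. For $(S^d)^n$ with its normalized measure it is $(1+o(1))\sqrt{d\ln k}$. For the cube, the sharp one-cell bound \cite{YuSmall} gives only the constant $\pi/\sqrt2$. Pulling a partition back to Gauss space and applying \cite{MN} gives only $\sqrt{2\pi}$.
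\end{example}

\subsection{Related Works}

\begin{itemize}
\item \textbf{Multi-Bubble Problems}
\end{itemize}
Exact solutions have relied on the symmetries of model spaces. Examples are the double bubble theorem \cite{HMRR}, the honeycomb theorem \cite{Hales} and the Gaussian theorem \cite{MN}. The work closest to ours is that of Novaga and Song \cite{NS}. They show that the least isoperimetric quotient of a parallelohedron in $\mathbb R^n$ is asymptotic to $\sqrt2$ times that of the ball. Their lower bound combines Gaussian smoothing with \cite{MN}, and our lower bound rests on the same combination. Two further ingredients are needed here. One is a substitute for Gaussian smoothing on curved products, with constants independent of $n$. The other is a sharp estimate, for arbitrary cells, of how fast smoothing mixes them.

\begin{itemize}
\item \textbf{Random Foams and Rounding}
\end{itemize}
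Kindler, O'Donnell, Rao and Wigderson \cite{KORW} and Alon and Klartag \cite{AK} used product densities of small Fisher information to build periodic foams of area $O(\sqrt n)$. Rounding by exponential clocks appears in algorithms for multiway cut \cite{BNS} and, in information theory, in the functional representation lemma of Li and El Gamal \cite{LE}.

\begin{itemize}
\item \textbf{Isoperimetry and Log-Sobolev Inequalities in Products}
\end{itemize}
For a single small set, sharp asymptotics under nonnegative curvature are given in \cite{YuLDP,YuSmall}. Nonlinear log-Sobolev inequalities, their tensorization and their use for improving hypercontractivity are developed in \cite{PS}; see also \cite{BGL}. Section \ref{sec:mix} adapts these arguments, which go back to Gross \cite{Gross}, to families of densities with a constraint on their average.

\subsection{Proof Idea and Paper Organization}

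Run the heat flow for a short time $t$ from the indicators of the cells. This produces a soft partition $(u_i)$ of $\M^n$. The vector $(u_i(\bx))_i$ is approximately the vector of measures of a partition of a Gauss space, namely the space of the noise driving a diffusion started at $\bx$. On average over $\bx$, this Gaussian partition has area at most about $\sqrt{2t}\,\PP(\mathcal A)$. Only a mean-square bound on derivatives is needed for this, so curvature contributes a factor that tends to $1$ as $t\to0$. The Gaussian theorem then bounds $\PP(\mathcal A)$ from below, provided that the $u_i$ are mostly small. We prove this reduction in Section \ref{sec:gauss}.

In Section \ref{sec:mix} we show that for cells of measure $e^{-n\alpha}$, most of the mass of the $u_i$ lies below the level $e^{-tn\Xi(\alpha)}$, up to a small error in the exponent. The function $\Xi$ appears instead of $\breve\Theta$ because the cells together fill the space. Section \ref{sec:lower} concludes the lower bound. Section \ref{sec:upper} constructs matching partitions with exactly the prescribed volumes. Appendix A proves Proposition \ref{prop:Xi} and the claims in Example \ref{exa:cube}.

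We fix $A$ from now on. We write $P_t$ for the heat semigroup of $\Delta_\nu=\Delta-\nabla V\cdot\nabla$, with Neumann conditions on the interval, and also for its tensor powers. We abbreviate
\[
\sigma_n(L):=\sqrt{\tfrac n2\Xi(L/n)}=\sqrt{\kappa(L/n)L},
\]
so that $S_n(\bv)=\sum_iv_i\sigma_n(\ln\frac1{v_i})$. Constants $C,c>0$ never depend on $n$, $k$ or $\bv$.

\section{From Gaussian Partitions to Partitions of Product Manifolds}\label{sec:gauss}

\subsection{The Gaussian Bound}

Let $\gamma$ denote a standard Gaussian measure and $\Phi$ the standard normal distribution function. For $a\in\mathbb R^k$, the \emph{simplicial partition} of $\mathbb R^k$ has cells
\[
\Omega_i=\{z:z_i+a_i>z_j+a_j\text{ for all }j\ne i\}.
\]

\begin{thm}[Milman--Neeman \cite{MN}]\label{thm:MN}
Every probability vector $\mathbf w$ with $k\ge2$ positive entries is the vector of Gaussian measures of a simplicial partition. Every partition of any $(\mathbb R^m,\gamma)$ with measures $\mathbf w$ has Gaussian interface area at least that of this simplicial partition.
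\end{thm}

The theorem is stated in \cite{MN} for $k\le m+1$. The general case follows by taking the product of each cell with a Euclidean factor.

For real $q\ge1$ put $G(q):=\int_{\mathbb R}z\dd(\Phi(z)^q)$. For integer $q$ this is the expected maximum of $q$ independent standard normal variables. The function $G$ is continuous and non-decreasing, $G(1)=0$, and
\begin{equation}\label{eq:G}
G(q)\sim\sqrt{2\ln q}\qquad(q\to\infty).
\end{equation}
Hence
\[
F(\mathbf w):=\frac1{\sqrt2}\sum_{i:\,w_i>0}w_iG(1/w_i)
\]
is continuous on the closed simplex.

\begin{lem}\label{lem:gauss}
A partition of $(\mathbb R^m,\gamma)$ with measures $\mathbf w$ has interface area at least $F(\mathbf w)$.
\end{lem}

\begin{proof}
We may discard null cells and assume $k\ge2$. By Theorem \ref{thm:MN} it suffices to treat the simplicial partition $\Omega$. The inner unit normal of $\Omega_i$ has $i$th coordinate $1/\sqrt2$. So Gaussian integration by parts gives
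\[
\sum_i\int_{\Omega_i}z_i\dd\gamma=\frac1{\sqrt2}\sum_i\Per_\gamma(\Omega_i)=\sqrt2\,\PP_\gamma(\Omega).
\]
For any coupling of $Z\sim\gamma$ with an index $W\sim\mathbf w$, it follows that
\[
\E Z_W\le\E\max_i(Z_i+a_i)-\sum_iw_ia_i=\sqrt2\,\PP_\gamma(\Omega).
\]
Let $W$ be the index maximizing $\Phi(Z_i)^{1/w_i}$. Then
\[
\mathbb P(W=i,\ Z_i\le z)=\int_{-\infty}^z\Phi(s)^{(1-w_i)/w_i}\dd\Phi(s)=w_i\Phi(z)^{1/w_i}.
\]
Thus $W\sim\mathbf w$ and $\E Z_W=\sqrt2F(\mathbf w)$.
\end{proof}

\subsection{Transfer along Random Diffeomorphisms}

\begin{thm}[From Gauss Space to $\M^n$]\label{thm:transfer}
There is $C=C(\M,\nu)$ such that for every $n$, every $t\in(0,1]$ and every partition $\mathcal A$ of $\M^n$,
\[
\int F\big(P_t1_{A_1},\dots,P_t1_{A_k}\big)\dd\nu_n\le\sqrt{2t}\,e^{Ct}\,\PP(\mathcal A).
\]
\end{thm}

\begin{proof}
The interval reduces to the circle $\mathbb R/2\mathbb Z$ with its normalized measure. Indeed, even reflection in each coordinate preserves measures and perimeters, and intertwines the heat semigroups. So assume that $\M$ is closed.

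\emph{Step 1: One step on one factor.}
Using local orthonormal frames and a partition of unity $\sum\chi^2=1$, choose smooth vector fields $X_1,\dots,X_r$ with $\sum_a\xi(X_a)^2=|\xi|^2$ for every covector $\xi$. Then $X_0:=\Delta_\nu-\sum_{a\ge1}X_a^2$ is a vector field. For $h\in(0,1]$ and $z\in\mathbb R^r$, let $\phi_z$ be the time-one flow of
\[
hX_0+\sqrt{2h}\sum_{a\ge1}z_aX_a ,
\]
and let $m_z$ be the density of $(\phi_z)_\#\nu$ with respect to $\nu$. Let $Z$ be standard Gaussian in $\mathbb R^r$ and put $Kf:=\E f\circ\phi_Z$.

By Gronwall's inequality, the time-one flow of $\sum_{a\ge0}b_aX_a$ and its inverse have derivatives of each fixed order, in $b$ and in the base point, bounded by $Ce^{C|b|}$. We may therefore take expectations in Taylor expansions with respect to $b=(h,\sqrt{2h}Z)$, uniformly on $\M$. Terms that are odd in $Z$ have mean zero. For smooth $f$ this gives
\begin{equation}\label{eq:gen}
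Kf=f+h\Delta_\nu f+O(h^{3/2}\|f\|_{C^3}).
\end{equation}
For $y\in\M$ and $\xi\in T_y^*\M$, with $x:=\phi_Z^{-1}(y)$, it also gives
\begin{align}
\E\,m_Z(y)&\le1+Ch^{3/2},\label{eq:s1}\\
\E\big[m_Z(y)\,|\xi\circ d_x\phi_Z|^2\big]&\le(1+Ch)|\xi|^2,\label{eq:s2}\\
\E\big[m_Z(y)\,|\xi\circ(\partial_z\phi_Z)(x)|^2\big]&\le2h(1+C\sqrt h)|\xi|^2.\label{eq:s3}
\end{align}
Here \eqref{eq:s3} uses the choice of the $X_a$. For \eqref{eq:s1}, the expansion gives $\E m_Z=1+hb_*+O(h^{3/2})$ with a continuous function $b_*$. We have $\int f\,\E m_Z\dd\nu=\int Kf\dd\nu$ and $\int\Delta_\nu f\dd\nu=0$, so \eqref{eq:gen} forces $b_*=0$.

\emph{Step 2: Many steps on one factor.}
Take $h=t/N$. For $\bz=(z^1,\dots,z^N)$ let $\Psi_\bz:=\phi_{z^1}\circ\dots\circ\phi_{z^N}$. Starting from $(y_0,\xi_0)=(y,\xi)$, define
\[
y_s:=\phi_{z^s}^{-1}(y_{s-1}),\qquad\xi_s:=\xi_{s-1}\circ d_{y_s}\phi_{z^s}.
\]
These depend only on $z^1,\dots,z^s$. The density of $(\Psi_\bz)_\#\nu$ at $y$ is $M_\bz(y)=\prod_sm_{z^s}(y_{s-1})$. At the point $x=y_N=\Psi_\bz^{-1}(y)$, the chain rule gives
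\[
\xi\circ(\partial_{z^s}\Psi_\bz)(x)=\xi_{s-1}\circ(\partial_z\phi_{z^s})(y_s).
\]
Let $\bz$ be standard Gaussian. Multiply the squared norm of this covector by $M_\bz(y)$. Integrate first in $z^N,\dots,z^{s+1}$ using \eqref{eq:s1}, then in $z^s$ using \eqref{eq:s3}, and finally in $z^{s-1},\dots,z^1$ using \eqref{eq:s2}. Summing over $s$, and using \eqref{eq:s1} alone for the first bound below, we obtain
\begin{equation}\label{eq:many}
\begin{split}
\E M_\bz(y)&\le1+o(1),\\
\E\big[M_\bz(y)\,|\xi\circ(\partial_\bz\Psi_\bz)(x)|^2\big]&\le(1+o(1))\,2te^{Ct}|\xi|^2,
\end{split}
\end{equation}
uniformly in $y$ and $\xi$ as $N\to\infty$.

\emph{Step 3: The product.}
Fix $n$, and apply independent copies of this random diffeomorphism to the $n$ coordinates. We again call the resulting map $\Psi_\bz$. Its density is the product of the $n$ one-factor densities. For smooth $f$ on $\M^n$, the squared $\bz$-gradient of $f(\Psi_\bz(\bx))$ is a sum of $n$ terms, one for each factor. Change variables to $\mathbf y=\Psi_\bz(\bx)$ and apply the Cauchy--Schwarz inequality in $\bz$. The covector $df(\mathbf y)$ does not depend on $\bz$, so \eqref{eq:many} and independence give
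\begin{equation}\label{eq:L1}
\int\E\,|\nabla_\bz f(\Psi_\bz(\bx))|\dd\nu_n(\bx)\le(1+o(1))\sqrt{2t}\,e^{Ct}\int|\nabla f|\dd\nu_n .
\end{equation}
Here $C$ does not depend on $n$, and $o(1)\to0$ as $N\to\infty$ with $n$ fixed.

Put $A_i^\bx:=\{\bz:\Psi_\bz(\bx)\in A_i\}$. Choose smooth $f_l\to1_{A_i}$ in $L^1(\nu_n)$ with $\int|\nabla f_l|\dd\nu_n\to\Per(A_i)$. By the first bound in \eqref{eq:many}, $f_l\circ\Psi\to1_{A_i}\circ\Psi$ in $L^1(\nu_n\otimes\gamma)$. Along a subsequence, this convergence holds in $L^1(\gamma)$ for almost every $\bx$. Lower semicontinuity of total variation, Fatou's lemma and \eqref{eq:L1} give
\[
\int\Per_\gamma(A_i^\bx)\dd\nu_n(\bx)\le(1+o(1))\sqrt{2t}\,e^{Ct}\Per(A_i).
\]
For almost every $\bx$, the sets $A_i^\bx$ form a partition of Gauss space with measures $(K^N)^{\otimes n}1_{A_i}(\bx)$. By Lemma \ref{lem:gauss},
\begin{equation}\label{eq:pre}
\int F\Big(\big((K^N)^{\otimes n}1_{A_i}\big)_i\Big)\dd\nu_n\le(1+o(1))\sqrt{2t}\,e^{Ct}\,\PP(\mathcal A).
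\end{equation}

By \eqref{eq:gen} and telescoping, $K^Nf\to P_tf$ uniformly for smooth $f$ on $\M$. By \eqref{eq:s1}, the operators $(K^N)^{\otimes n}$ are bounded on $L^1(\nu_n)$ uniformly in $N$. Products of smooth functions span a dense subspace, so these operators converge strongly to $P_t$ on $L^1(\nu_n)$. Since $F$ is bounded and continuous, letting $N\to\infty$ in \eqref{eq:pre} completes the proof.
\end{proof}

\section{From Soft Partitions to Mixing of Cells}\label{sec:mix}

\subsection{Tensorization}

We first extend the inequality $\bar J\ge\Xi(\bar D)$ to products, and to mixtures whose average is only close to the reference measure.

\begin{lem}\label{lem:tensor}
For every $\epsilon\in(0,1)$ there is $\beta>0$ such that the following holds for all $n$ and all $\alpha\in(0,A]$. Let $\bar\rho=\sum_wp_w\rho_w$ be a finite mixture of smooth positive densities on $\M^n$ with
\[
\sum_wp_wD(\rho_w)\ge n\alpha,\qquad D(\bar\rho)\le n\beta .
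\]
Then $\mathcal J:=\sum_wp_wJ(\rho_w)\ge(1-\epsilon)\,n\,\Xi(\alpha)$.
\end{lem}

\begin{proof}
\emph{The case $n=1$.} Choose $\alpha_0\in(0,A]$ with $K_{LS}\ge(1-\epsilon)\kappa(\alpha_0)$. For $\alpha\le\alpha_0$, the log-Sobolev inequality gives $\mathcal J\ge2K_{LS}\alpha\ge(1-\epsilon)\Xi(\alpha)$. So let $\alpha\in[\alpha_0,A]$. We may assume that $\mathcal J\le\Xi(A)$ and that all $p_w$ are positive.

By compactness, $\mathrm{Ric}+\mathrm{Hess}\,V\ge-\Lambda$ for some $\Lambda\ge0$. The standard gradient bound and de Bruijn's identity \cite{BGL} give
\[
J(P_s\rho)\le e^{2\Lambda s}J(\rho),\qquad D(P_s\rho)\ge D(\rho)-se^{2\Lambda s}J(\rho).
\]
Fix $s\in(0,1)$. The heat kernel at time $s$ is smooth, and $\|\bar\rho-1\|_{L^1}\le\sqrt{2\beta}$ by Pinsker's inequality. So if $\beta$ is small enough in terms of $s$, both $|P_s\bar\rho-1|$ and $|\nabla P_s\bar\rho|$ are at most $s/2$. The functions
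\[
u_w:=(1-s)p_wP_s\rho_w,\qquad u_*:=1-(1-s)P_s\bar\rho\ge s/2
\]
then form a soft partition $u$, and
\[
\bar J(u)\le e^{2\Lambda s}\mathcal J+s,\qquad\bar D(u)\ge(1-s)\big(\alpha-se^{2\Lambda s}\Xi(A)\big).
\]
Now use $\bar J(u)\ge\Xi(\bar D(u))$. Since $\Xi$ is uniformly continuous on $[0,A]$ and $\Xi(\alpha_0)>0$, one small value of $s$ gives the claim for all $\alpha\in[\alpha_0,A]$.

\emph{General $n$.} Let $(W,\mathbf X)$ have joint density $p_w\rho_w(\bx)$, and let $T$ be independent and uniform on $\{1,\dots,n\}$. Put $U:=(T,W,(X_l)_{l\ne T})$, and let $\rho_U$ be the conditional density of $X_T$ given $U$. Additivity of the squared gradient and tensorization of entropy give
\[
\E J(\rho_U)=\frac{\mathcal J}n,\qquad\E D(\rho_U)\ge\frac1n\sum_wp_wD(\rho_w)\ge\alpha .
\]
The density $\E\rho_U$ is the average of the $n$ marginals of $\bar\rho$. Convexity and superadditivity of relative entropy give $D(\E\rho_U)\le D(\bar\rho)/n\le\beta$.

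The variable $U$ ranges over a compact space, and the positive function $\rho_U$ depends continuously on $U$. Replace $U$ by the index of its cell in a fine finite Borel partition of that space. The average density is unchanged. The mean Fisher information does not increase, by convexity, and the mean entropy changes arbitrarily little. The case $n=1$ and the continuity of $\Xi$ finish the proof.
\end{proof}

\subsection{Mixing under the Heat Flow}

\begin{thm}[Mixing of Small Cells]\label{thm:mix}
For every $\epsilon\in(0,1)$ there is $t_0>0$ with the following property. Let $0<t\le t_0$ and $0<L\le An$. Let $(A_i)$ be finitely many disjoint subsets of $\M^n$ with $0<\nu_n(A_i)\le e^{-L}$. Put
\[
u_i:=P_t1_{A_i},\qquad H:=(1-\epsilon)^4\,2t\,\sigma_n(L)^2 .
\]
Then
\[
\sum_i\int_{\{u_i>e^{-H}\}}u_i\dd\nu_n\le e^{-cL},\qquad\text{where }c:=2\epsilon^2(1-\epsilon)^3K_{LS}\,t .
\]
\end{thm}

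\begin{proof}
Take $\beta$ from Lemma \ref{lem:tensor}. Since $\kappa$ is positive and continuous, we can choose $\theta\in(0,\frac12)$ with $\theta A\le\beta$ and
\[
\Xi((1-2\theta)\alpha)\ge(1-\epsilon)\Xi(\alpha)\qquad(0\le\alpha\le A).
\]
Let $t_0:=\theta/(2\kappa(A))$. We may assume that the family is nonempty. At every positive time the $u_i$ are smooth and positive, and $\sum_iu_i\le1$. Define the following functions of time:
\[
Z_i:=\int u_i^{1+\epsilon}\dd\nu_n\le e^{-L},\qquad Z:=\sum_iZ_i\le1,\qquad y:=\frac1\epsilon\ln\frac1Z\ge0 .
\]
Consider the mixture with weights $p_i=Z_i/Z$ and densities $\rho_i=u_i^{1+\epsilon}/Z_i$. Integration by parts gives
\begin{equation}\label{eq:ode}
y'=\frac{1+\epsilon}Z\sum_i\int u_i^{\epsilon-1}|\nabla u_i|^2\dd\nu_n=\frac1{1+\epsilon}\sum_ip_iJ(\rho_i)\ge0 .
\end{equation}

The average density satisfies $\bar\rho\le1/Z$, so $D(\bar\rho)\le\epsilon y$. By Jensen's inequality,
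\[
\sum_ip_i\int\rho_i\ln\frac1{u_i}\dd\nu_n\le\frac1\epsilon\ln\Big(\frac1Z\sum_i\int u_i\dd\nu_n\Big)\le y .
\]
Together with $Z_i\le e^{-L}$, this gives $\sum_ip_iD(\rho_i)\ge L-(1+\epsilon)y$. Hence Lemma \ref{lem:tensor} applies with $\alpha=(1-2\theta)L/n$ as long as $y\le\theta L$. During that time, \eqref{eq:ode} gives
\[
y'\ge(1-\epsilon)^3\,n\,\Xi(L/n)=(1-\epsilon)^3\,2\sigma_n(L)^2 .
\]
For $t\le t_0$ we have $y_*:=(1-\epsilon)^3\,2t\,\sigma_n(L)^2\le\theta L$. As $y$ is nonnegative and non-decreasing, it follows that $y(t)\ge y_*$. Finally $H=(1-\epsilon)y_*$, so
\[
\sum_i\int_{\{u_i>e^{-H}\}}u_i\dd\nu_n\le e^{\epsilon H}Z\le e^{-\epsilon^2y_*}\le e^{-cL}.\qedhere
\]
\end{proof}

\section{Putting Everything Together: The Lower Bound}\label{sec:lower}

Fix $\epsilon\in(0,1)$ and let $\bv$ be as in Theorem \ref{thm:main}. We first group the cells by size; the same grouping will be used for the upper bound. By Proposition \ref{prop:Xi}, there is $\lambda\in(1,2]$ such that
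\[
\sigma_n(\lambda L)\le(1+\epsilon)\sigma_n(L)\qquad\text{for all }n\text{ and all }0<L\le An .
\]
Put
\[
L_j:=\lambda^j,\qquad\mathcal C_j:=\Big\{i:L_j\le\ln\frac1{v_i}<L_{j+1}\Big\},\qquad m_j:=\sum_{i\in\mathcal C_j}v_i .
\]
Sums over $j$ will run from the first nonempty class $j_0$ to the last one. In this range $L_j\le An$, and $j_0\to\infty$ as $\eta\to0$. We have
\begin{equation}\label{eq:classes}
\begin{gathered}
\frac{S_n(\bv)}{1+\epsilon}\le\sum_jm_j\sigma_n(L_j)\le\sum_jm_j\sigma_n(L_{j+1})\le(1+\epsilon)S_n(\bv),\\
S_n(\bv)\ge\sum_jm_j\sqrt{K_{LS}L_j}.
\end{gathered}
\end{equation}
In particular, $S_n(\bv)\to\infty$ uniformly as $\eta\to0$.

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main}]
Fix $t\in(0,\min\{t_0,1\}]$ with $e^{-Ct}\ge1-\epsilon$, where $C$ and $t_0$ come from Theorems \ref{thm:transfer} and \ref{thm:mix}. Let $\mathcal A$ be a partition with measures $\bv$, and let $u_i=P_t1_{A_i}$. Put $H_j:=(1-\epsilon)^4\,2t\,\sigma_n(L_j)^2$. If $\eta$ is small, \eqref{eq:G} gives, for all $j$ in our range,
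\[
\frac1{\sqrt2}G(e^{H_j})\ge(1-\epsilon)^3\sqrt{2t}\,\sigma_n(L_j).
\]
Apply Theorem \ref{thm:mix} to each class. Since $G$ is nonnegative and non-decreasing,
\begin{align*}
\int F(u_1,\dots,u_k)\dd\nu_n&\ge\sum_j\frac{G(e^{H_j})}{\sqrt2}\sum_{i\in\mathcal C_j}\int_{\{u_i\le e^{-H_j}\}}u_i\dd\nu_n\\
&\ge(1-\epsilon)^3\sqrt{2t}\sum_j\big(m_j-e^{-cL_j}\big)\sigma_n(L_j).
\end{align*}
The series $\sum_{j\ge0}e^{-cL_j}\sqrt{\kappa(A)L_j}$ converges, and its sum $C'$ does not depend on $n$ or $\bv$. By Theorem \ref{thm:transfer} and \eqref{eq:classes},
\[
\PP(\mathcal A)\ge(1-\epsilon)^5S_n(\bv)-C'\ge(1-\epsilon)^6S_n(\bv)
\]
once $\eta$ is small. As $\epsilon$ is arbitrary, the lower bound follows.
\end{proof}

\section{The Other Direction: From Soft Partitions to Partitions}\label{sec:upper}

Write $\area$ for the weighted Hausdorff measure of codimension one on $\M^n$. If a set $R$ of finite perimeter is subdivided into sets $R_1,\dots,R_k$, we call
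\[
\frac12\Big(\sum_i\Per(R_i)-\Per(R)\Big)
\]
the \emph{cost} of the subdivision. Costs add under successive subdivisions, and merging pieces does not increase the cost.

We always represent $R$ by its set of points of density one. We use the following standard fact; see \cite[Theorem 16.3]{Maggi} and \cite[Theorem 4.17]{AFP}. Suppose that the cells $B_w$ of a finite partition of $\M^n$ have their topological boundaries in a set $\Sigma$ of finite area. Then the subdivision of $R$ into the sets $R\cap B_w$ costs at most $\area(\Sigma\cap R)$.

\subsection{Rounding a Soft Partition}

\begin{lem}\label{lem:round}
Let $(u_w)$ be a soft partition of $\M^n$. Put $p_w:=\int u_w\dd\nu_n$ and $\jmath:=\sum_w|\nabla u_w|^2/u_w$. Let $(E_w)$ be independent exponential variables of mean one, and define
\[
B_w:=\Big\{\bx:\frac{E_w}{u_w(\bx)}<\frac{E_{w'}}{u_{w'}(\bx)}\text{ for all }w'\ne w\Big\},\qquad\Sigma:=\bigcup_w\partial B_w .
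\]
Almost surely $(B_w)$ is a partition. For every Borel set $R$, every $b>0$ and every $s\in(0,\frac12]$,
\begin{align}
\E\area(\Sigma\cap R)&\le\int_R\sqrt{\jmath/2}\dd\nu_n,\label{eq:round1}\\
\E\sum_{w:\,\nu_n(B_w)>b}\nu_n(B_w)&\le3b^{-s}\sum_wp_w^s\int u_w^{1-s}\dd\nu_n .\label{eq:round2}
\end{align}
\end{lem}

\begin{proof}
At a fixed point, ties have probability zero. So almost surely the $B_w$ cover $\M^n$ up to a null set. Their perimeters are finite by \eqref{eq:round1}, which we now prove.

For $w\ne w'$, let $\Sigma_{ww'}$ be the set where both $w$ and $w'$ attain the smallest ratio. These sets cover $\Sigma$. Write $E_w=SU$ and $E_{w'}=S(1-U)$. Then $U$ is uniform on $(0,1)$, and $S$ is independent of $U$ with the Gamma distribution of shape $2$. With $g:=u_w+u_{w'}$,
\[
\Sigma_{ww'}=\{u_w/g=U\}\cap\{S/g\le E_{w''}/u_{w''}\text{ for all }w''\ne w,w'\}.
\]
At a given point, the second condition is independent of $U$ and has probability $\E e^{-S(1-g)/g}=g^2$. The coarea formula gives
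\[
\E\area(\Sigma_{ww'}\cap R)=\int_Rg^2\Big|\nabla\frac{u_w}g\Big|\dd\nu_n=\int_Ru_wu_{w'}\,|\nabla\ln u_w-\nabla\ln u_{w'}|\dd\nu_n .
\]
Since $\sum_wu_w\nabla\ln u_w=0$, we have $\sum_{w,w'}u_wu_{w'}|\nabla\ln u_w-\nabla\ln u_{w'}|^2=2\jmath$. By the Cauchy--Schwarz inequality, the sum of the integrands over unordered pairs is at most $\frac12\sqrt{2\jmath}$. This proves \eqref{eq:round1}.

Given $E_w=r$, the point $\bx$ lies in $B_w$ with probability $e^re^{-r/u_w(\bx)}\le e^ru_w(\bx)/r$. By Markov's inequality, the event $\nu_n(B_w)>b$ then has conditional probability at most $e^rp_w/(rb)$. Bound the probability of the intersection of these two events by a weighted geometric mean, and integrate against $e^{-r}\dd r$:
\begin{align*}
\mathbb P\big(\bx\in B_w,\ \nu_n(B_w)>b\big)&\le\int_0^\infty e^{-(1-s)r/u_w(\bx)}\Big(\frac{p_w}{rb}\Big)^s\dd r\\
&=\frac{\Gamma(1-s)}{(1-s)^{1-s}}\,u_w(\bx)^{1-s}\Big(\frac{p_w}b\Big)^s .
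\end{align*}
The constant is less than $3$. Integrating in $\bx$ and summing over $w$ proves \eqref{eq:round2}.
\end{proof}

\subsection{Prescribing the Volumes}

The next lemma is wasteful, but it produces exact volumes.

\begin{lem}\label{lem:crude}
There is $C=C(\M,\nu,A)$ with the following property. Let $R\subseteq\M^n$ have finite perimeter, let $r_1,\dots,r_k\ge0$ have sum $\nu_n(R)$, and let $N\in\{1,\dots,n\}$. Then $R$ can be subdivided into pieces of measures $r_1,\dots,r_k$ at a cost of at most
\[
C\big(N\nu_n(R)+ke^{-4AN}\big).
\]
\end{lem}

\begin{proof}
Fix a Morse function $\psi$ on $\M$; on the interval take the identity. Its level sets are null and have uniformly bounded area. Choose $\tau>0$ such that $\nu\{a\le\psi\le a+\tau\}\le e^{-4A}$ for all $a$. For $\theta\in[0,1]$, the walls
\[
\{\bx:\psi(x_l)\in\tau(\theta+\mathbb Z)\},\qquad l=1,\dots,N,
\]
cut $\M^n$ into finitely many boxes. By the coarea formula, the area of the walls inside $R$, averaged over $\theta$, is at most $N\tau^{-1}\|\nabla\psi\|_\infty\nu_n(R)$. Fix a $\theta$ for which this bound holds.

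Sweep the boxes one after another, each by the sublevel sets of $\psi(x_1)$. The measure of the swept part of $R$ grows continuously from $0$ to $\nu_n(R)$. Cut at the moments when it reaches $r_1$, $r_1+r_2$, and so on. There are fewer than $k$ cuts. Each lies in a level set of $\psi(x_1)$ within one box, and therefore has area at most $Ce^{-4A(N-1)}$.
\end{proof}

\begin{thm}[Efficient Subdivision]\label{thm:subdiv}
For every $\epsilon\in(0,1)$ there are $c,L_*>0$ such that the following holds whenever $L_*\le L\le2An$. Let $R\subseteq\M^n$ have finite perimeter, and let $r_1,\dots,r_k\ge0$ have sum $\nu_n(R)$, where $k\le e^L$. Then $R$ can be subdivided into pieces of these measures at a cost of at most
\[
(1+\epsilon)^2\nu_n(R)\,\sigma_n(L)+e^{-cL}.
\]
\end{thm}

\begin{proof}
\emph{Step 1: A product soft partition.}
By Proposition \ref{prop:Xi}, there are $\theta\in(0,\epsilon/4]$ and a finite set $\mathcal G\subset(0,\infty)$ with this property: for every $\alpha\in(0,2A]$, some $\alpha'\in\mathcal G$ satisfies
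\[
\alpha'\ge(1+3\theta)\alpha,\qquad\kappa(\alpha')\le(1+\epsilon)\kappa(\alpha).
\]
For each $\alpha'\in\mathcal G$, fix a soft partition $u$ of $\M$ with $\bar D(u)\ge\alpha'$ and $\bar J(u)\le(1+\epsilon)\Xi(\alpha')$. There are finitely many of these, so the constants below can be chosen uniformly.

Use the soft partition assigned to $\alpha=L/n$, and put
\[
N:=\big\lceil(1+3\theta)L/\bar D(u)\big\rceil\le n .
\]
Then $N$ is comparable to $L$, and for large $L$,
\begin{equation}\label{eq:NJ}
\tfrac12N\bar J(u)\le(1+4\theta)(1+\epsilon)\kappa(\alpha')L\le(1+\epsilon)^3\sigma_n(L)^2 .
\end{equation}
We apply Lemma \ref{lem:round} to the soft partition $u_{\mathbf w}(\bx):=\prod_{l=1}^Nu_{w_l}(x_l)$ of $\M^n$.

\emph{Step 2: Area and cell sizes.}
Under $\nu_n$, the function $\jmath$ of this product is a sum of $N$ independent, identically distributed, bounded terms of mean $\bar J(u)>0$. By Hoeffding's inequality, $\jmath\le(1+\epsilon)N\bar J(u)$ outside a set of measure at most $e^{-cN}$. So \eqref{eq:round1} and \eqref{eq:NJ} give, for large $L$,
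\[
\E\area(\Sigma\cap R)\le(1+\epsilon)^2\nu_n(R)\sigma_n(L)+e^{-cL}.
\]
On one factor, $\sum_wp_w^s\int u_w^{1-s}\dd\nu=1-s\bar D(u)+O(s^2)$. Fix $s\in(0,\frac12]$ so small that this is at most $\exp\big(-s\frac{1+2\theta}{1+3\theta}\bar D(u)\big)$. Let $b:=e^{-(1+\theta)L}$, and let $Y$ be the total measure of the cells $B_{\mathbf w}$ of measure greater than $b$. The sum on the right of \eqref{eq:round2} factorizes, and so
\[
\E Y\le3e^{s(1+\theta)L}e^{-s(1+2\theta)L}=3e^{-s\theta L}.
\]
Choose a realization in which $\area(\Sigma\cap R)+e^{s\theta L/2}Y$ does not exceed its mean. Recall that $\sigma_n(L)\le C\sqrt L$. After decreasing $c$, we get for large $L$
\begin{equation}\label{eq:real}
\area(\Sigma\cap R)\le(1+\epsilon)^2\nu_n(R)\sigma_n(L)+e^{-cL},\qquad Y\le e^{-cL}.
\end{equation}

\emph{Step 3: Exact volumes.}
List the pieces $R\cap B_{\mathbf w}$ with $\nu_n(B_{\mathbf w})\le b$. Place them in order into bins of capacities $r_1,\dots,r_k$, and move to the next bin whenever a piece does not fit. Either all listed pieces get placed, or every bin ends up within $b$ of its capacity. Hence the unplaced part $R'$ of $R$ satisfies
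\[
\nu_n(R')\le\max\{Y,kb\}\le e^{-cL}+e^{-\theta L}.
\]
The subdivision of $R$ into the contents of the bins and $R'$ costs at most $\area(\Sigma\cap R)$.

The unused capacities sum to $\nu_n(R')$. Subdivide $R'$ into pieces of exactly these measures by Lemma \ref{lem:crude}, using $\lceil L/(2A)\rceil\le n$ coordinates. This costs at most
\[
C\big(L\nu_n(R')+e^Le^{-2L}\big).
\]
Merge each new piece with the contents of its bin. Together with \eqref{eq:real}, and after decreasing $c$ once more, this proves the theorem.
\end{proof}

\subsection{The Upper Bound}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:main}]
We use the classes of Section \ref{sec:lower}. We have $n\ge A^{-1}\ln(1/\eta)$ and $\lambda^j\le An$. So if $\eta$ is small, every $j$ in our range satisfies $1\le j\le n$.

First we split off regions $R_j$ of measures $m_j$, in increasing order of $j$. At stage $j$, the remaining set has measure $T_j:=\sum_{j'\ge j}m_{j'}$, and we apply Lemma \ref{lem:crude} to it with $k=2$ and $N=j$. The total cost is at most
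\[
C\sum_j\big(jT_j+2e^{-4Aj}\big)\le C\sum_jj^2m_j+C .
\]
By \eqref{eq:classes}, this is at most $\epsilon S_n(\bv)$ for small $\eta$, because $j^2/\sqrt{L_j}\to0$.

The class $\mathcal C_j$ has at most $e^{L_{j+1}}$ members, and $L_*\le L_{j+1}\le2An$ for small $\eta$. For each nonempty class, subdivide $R_j$ into cells of measures $(v_i)_{i\in\mathcal C_j}$ by Theorem \ref{thm:subdiv} with $L=L_{j+1}$. The resulting partition $\mathcal A$ has measures $\bv$. By \eqref{eq:classes},
\begin{align*}
\PP(\mathcal A)&\le\epsilon S_n(\bv)+(1+\epsilon)^2\sum_jm_j\sigma_n(L_{j+1})+\sum_je^{-cL_{j+1}}\\
&\le\big((1+\epsilon)^3+2\epsilon\big)S_n(\bv)
\end{align*}
for small $\eta$. As $\epsilon$ is arbitrary, Theorem \ref{thm:main} is proved.
\end{proof}

\section*{Appendix A: Proofs of Proposition \ref{prop:Xi} and Example \ref{exa:cube}}

\begin{proof}[Proof of Proposition \ref{prop:Xi}]
Monotonicity and $\Xi(0)=0$ are clear. If $u$ and $u'$ are soft partitions and $\lambda\in(0,1)$, then the concatenation of $\lambda u$ and $(1-\lambda)u'$ is a soft partition. Both $\bar D$ and $\bar J$ are affine under this operation, so $\Xi$ is convex.

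For finiteness, take nonzero smooth functions $\chi_1,\dots,\chi_m$ with $\sum_w\chi_w^2=1$, whose supports have measure at most $e^{-\alpha-1}$. A density supported on such a set has entropy at least $\alpha+1$. Hence the soft partition $u_w=(1-s)\chi_w^2+s/m$ has $\bar D(u)\ge\alpha$ for small $s>0$.

It follows that $\kappa$ is continuous and non-decreasing on $(0,\infty)$. The log-Sobolev inequality gives $\kappa\ge K_{LS}$. Conversely, let $\rho$ be a nonconstant smooth positive density. For small $s>0$, the soft partition $u=(s\rho,1-s\rho)$ satisfies
\[
\bar D(u)\ge sD(\rho),\qquad\bar J(u)=sJ(\rho)+O(s^2).
\]
So $\lim_{\alpha\downarrow0}\kappa(\alpha)\le J(\rho)/(2D(\rho))$. Taking the infimum over $\rho$ proves continuity at $0$.

Jensen's inequality and the monotonicity of $\breve\Theta$ give $\Xi\ge\breve\Theta$. Suppose that the compact group of $\nu$-preserving isometries acts transitively. Split it into finitely many Borel sets $\mathcal H_w$ of small diameter and positive Haar measure. Given a smooth positive density $\rho$, put $u_w:=\int_{\mathcal H_w}\rho\circ g\dd g$, with the normalized Haar measure. By transitivity, $\sum_wu_w=1$. By convexity, $\bar J(u)\le J(\rho)$, and $\bar D(u)\to D(\rho)$ as the diameters tend to zero. Since $\Xi$ is continuous, $\Xi\le\Theta$. Since it is also convex, $\Xi\le\breve\Theta$.
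\end{proof}

\begin{proof}[Proof of the claims in Example \ref{exa:cube}]
The limit at $0$ follows from $2K_{LS}\alpha\le\breve\Theta(\alpha)\le\Xi(\alpha)$ and the continuity of $\kappa$. For large $\alpha$, half-normal densities of small variance, restricted to $[0,1]$ and normalized, give
\[
\breve\Theta(\alpha)\le\Theta(\alpha)\le(1+o(1))\frac{\pi e}2e^{2\alpha}.
\]

To bound $\Xi$ from below, fix $\tau\in(0,\frac12)$. Take smooth functions with $\chi_0^2+\chi_1^2+\chi_2^2=1$, supported in $[0,\tau]$, $(0,1)$ and $[1-\tau,1]$ respectively. Refine a soft partition $u$ to the family $(u_w\chi_a^2)_{w,a}$. This does not decrease the mean entropy, and it increases the mean Fisher information by $C_\tau:=4\sum_a\int|\chi_a'|^2$.

Stam's inequality \cite{Stam} gives $D\le\frac12\ln\frac J{2\pi e}$ for the components with $a=1$. After reflection at an endpoint, it gives the same bound plus $\ln2$ for the other components, whose total weight is at most $2\tau$. By Jensen's inequality,
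\[
\bar D(u)\le\frac12\ln\frac{\bar J(u)+C_\tau}{2\pi e}+2\tau\ln2 .
\]
Letting $\alpha\to\infty$ and then $\tau\to0$ gives $\Xi(\alpha)\ge(1-o(1))\,2\pi e\,e^{2\alpha}$. Therefore $\liminf_{\alpha\to\infty}\Xi(\alpha)/\breve\Theta(\alpha)\ge4$.
\end{proof}

\end{document}
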